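\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,bbm,fullpage,parskip}
\usepackage[hidelinks]{hyperref}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\R{\mathbb{R}}
\newcommand\one{\mathbbm{1}}
\newcommand\eps{\varepsilon}
\newcommand\E{\mathbb{E}}
\newcommand\Prb{\mathbb{P}}
\newcommand\Var{\operatorname{Var}}

\title{A short proof of the local limit theorem for the edge counts of random induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G=G_{n,M}$ be a random graph and let $S$ be a random set of $k$ of its vertices, where both $M/\binom n2$ and $k/n$
stay away from 0 and~1. Balister, Powierski, Scott and Tan proved that, for all but an $\exp(-n^{\Omega(1)})$ fraction
of graphs~$G$, the number of edges inside $S$ obeys a local limit theorem. We give a short proof based on Fourier inversion
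and the Efron--Stein inequality. It also reduces the error term from $n^{-1/14+\eps}$ to $n^{-1/2+\eps}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G=G_{n,M}$ be a uniformly random graph with vertex set $[n]$ and $M$ edges, and let $S$ be a uniformly random
$k$-subset of~$[n]$, independent of~$G$. We are interested in the distribution of $e(S)$, the number of edges of $G$
inside~$S$, when $G$ is held fixed and only $S$ varies. Put $N:=\binom n2$ and $K:=\binom k2$. We suppose throughout
that $n$ is large and that $M/N$ and $k/n$ lie in $[\delta,1-\delta]$, where $\delta>0$ is a constant.
As in~\cite{BPST}, an event holds \emph{with very high probability} (w.v.h.p.) if it fails with probability at most
$\exp(-n^{\eta})$ for some constant $\eta>0$ and all large~$n$. A subscript on $\Prb$ or $\E$ indicates which
random object is being averaged over.

Define
\[
 \lambda:=\frac{(n^2-k^2)k^2}{2n^4}\cdot\frac{M(N-M)}{N^2}=\Theta(1).
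\]
Let $Z$ be a normal random variable with mean $KM/N$ and variance $\lambda n^2$, and let $\varphi$ be its density.
The main result of Balister, Powierski, Scott and Tan~\cite[Theorem~2]{BPST} is the following local limit theorem,
with $1/14$ in place of~$1/2$.

\begin{theorem}\label{thm:llt}
 Fix $\delta,\eps>0$ and let $M/N,k/n\in[\delta,1-\delta]$. Then w.v.h.p.\ the graph $G=G_{n,M}$ satisfies
 \[
  n\big|\Prb_S(e(S)=z)-\varphi(z)\big|\le n^{-1/2+\eps}
 \]
 for every integer~$z$.
\end{theorem}

Summing over $z$ gives a central limit theorem, which appears as~\cite[Theorem~1]{BPST} with $1/4$ in place of~$1/2$.

\begin{corollary}\label{cor:clt}
 Under the same assumptions, w.v.h.p.\ the graph $G=G_{n,M}$ satisfies
 \[
  \big|\Prb_S(e(S)\le z)-\Prb(Z\le z)\big|\le n^{-1/2+\eps}
 \]
 for every real~$z$.
\end{corollary}

The proof rests on the fact that $e(S)$, although quadratic as a function of~$S$, is \emph{linear} as a function of~$G$.
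We therefore do the probabilistic work over~$G$, in the model $G_{n,p}$ where the edges are independent.
We write $\Prb_S(e(S)=z)$ as a Fourier integral and cut it just above frequency~$1/n$. A second moment calculation
shows that the large frequencies are negligible. The small frequencies contribute about $\varphi(z)$ on average,
and their contribution is concentrated because it is insensitive to changing an edge.

We prove Theorem~\ref{thm:llt} in Section~\ref{sec:llt} and deduce Corollary~\ref{cor:clt} in Section~\ref{sec:clt}.
Beyond elementary facts, the only result we quote is the Efron--Stein inequality. It is used in
Appendix~\ref{sec:technical} to derive a standard concentration bound.

\subsection{Discussion}

The argument in~\cite{BPST} starts with a central limit theorem. This comes from the multivariate version of Stein's
method due to Reinert and R\"ollin~\cite{RR}, applied to the edge counts of $S$ and its complement, together with
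martingale estimates for variances and covariances of degrees. An iterative smoothing procedure then passes from long
intervals to single points. None of these steps is needed here. We do follow~\cite{BPST} in working in $G_{n,p}$ and
conditioning on the number of edges at the end.

Our method comes from the study of weighted sums with random coefficients. Sudakov~\cite{Sudakov} showed that most
one-dimensional projections of a high-dimensional random vector have nearly the same distribution, provided that
its covariance matrix has bounded norm. Bobkov~\cite{Bobkov} treated projections with random signs as coefficients.
The closest argument to ours is that of Bobkov, Chistyakov and G\"otze~\cite{BCG}, who bound the average Kolmogorov
distance to a normal law when the coefficients are uniform on a sphere. They control the characteristic function at large
frequencies using two independent copies of the vector, and at small frequencies using a gradient bound and a Poincar\'e
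inequality (Lemmas~5.1 and~5.4 of the arXiv version). Lemmas~\ref{lem:large} and~\ref{lem:conc} below are discrete
counterparts of these two steps. Our contribution is to observe that, after a suitable centring, $e(S)$ is a weighted
sum of this kind, with the edges of $G$ as the coefficients, and that the method then yields point probabilities with very
high probability.

Fourier inversion is also the usual route to local limit theorems for subgraph counts in $G_{n,p}$; see Gilmer and
Kopparty~\cite{GK} and Sah and Sawhney~\cite{SS}. For deterministic host graphs the problem is much harder. Kwan, Sah,
Sauermann and Sawhney~\cite{KSSS} determined the order of the central point probabilities of $e(S)$ in Ramsey graphs,
when each vertex is placed in $S$ independently. Our proof relies on averaging over $G$ and does not apply in that setting.

\section{The local limit theorem}\label{sec:llt}

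Set $p:=M/N$ and $q:=K/N$. Until Section~\ref{sec:proof}, the graph $G$ is distributed as $G_{n,p}$.
Fix $\gamma\in(0,\frac12)$ and let $\tau:=n^{-1+\gamma}$. Implicit constants depend only on $\delta$ and~$\gamma$.

The letters $\alpha$ and $\beta$ will range over the $N$ unordered pairs of vertices. We write $G\triangle\alpha$ for the
graph obtained from $G$ by adding $\alpha$ if it is absent and deleting it if it is present.
Let $a_\alpha=a_\alpha(S):=\one_{\alpha\subseteq S}-q$, so that $|a_\alpha|\le1$ and $\E_S\,a_\alpha=0$.
Every $k$-set contains exactly $qN$ pairs, so for every $S$ we have
\begin{equation}\label{eq:a}
 \sum_\alpha a_\alpha=0\qquad\text{and}\qquad\sum_\alpha a_\alpha^2=q(1-q)N.
\end{equation}
We will work with the centred edge count
\begin{equation}\label{eq:X}
 X:=e(S)-q\,e(G)=\sum_\alpha a_\alpha\big(\one_{\alpha\in E(G)}-p\big),
\end{equation}
where the equality uses the first identity in~\eqref{eq:a}. Let $\psi(t):=\E_S\,e^{itX}$, and for an integer $z$ define
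\[
 L_z:=\frac1{2\pi}\int_{-\tau}^{\tau}e^{-it(z-qM)}\psi(t)\,dt
 \qquad\text{and}\qquad
 R:=\int_{\tau\le|t|\le\pi}|\psi(t)|\,dt.
\]
These are functions of $G$ alone. If $e(G)=M$, then $X-(z-qM)$ is the integer $e(S)-z$. Extending the integral
defining $L_z$ to $[-\pi,\pi]$ then gives exactly $\Prb_S(e(S)=z)$, and so
\begin{equation}\label{eq:inversion}
 \big|\Prb_S(e(S)=z)-L_z\big|\le R\qquad\text{whenever }e(G)=M.
\end{equation}
We will show that $R$ is small, that $L_z$ has mean close to $\varphi(z)$, and that $L_z$ is concentrated.

\subsection{Large frequencies}

Two random $k$-sets are very likely to differ in many vertices, and this forces $\psi$ to be small.

\begin{lemma}\label{lem:large}
 We have $\E_G\,R\le\exp(-\Omega(n^\gamma))$.
\end{lemma}
\begin{proof}
Let $\tau\le|t|\le\pi$ and let $S'$ be an independent copy of~$S$, so that
\[
 \E_G|\psi(t)|^2=\E_{S,S'}\,\E_G\,e^{it(e(S)-e(S'))}.
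\]
Fix $S$ and $S'$, and put $d:=|S\setminus S'|$. The number $D$ of pairs contained in $S$ but not in $S'$ is at least
$d(k-1)/2$, and equally many pairs are contained in $S'$ but not in~$S$. As the edges are independent,
\[
 \E_G\,e^{it(e(S)-e(S'))}=\big|1-p+pe^{it}\big|^{2D}
 =\big(1-4p(1-p)\sin^2\tfrac t2\big)^{D}\le\exp\big(-\Omega(\tau^2nd)\big).
\]
This is at most $\exp(-\Omega(n^\gamma))$ when $d\ge n^{1-\gamma}$.

Given $S$, the set $S'$ is determined by $S\triangle S'$, which has size~$2d$. Hence at most
$(n+1)^{2n^{1-\gamma}}=2^{o(n)}$ of the $\binom nk\ge2^{\delta n}$ choices of $S'$ have $d<n^{1-\gamma}$. It follows that
\[
 \big(\E_G|\psi(t)|\big)^2\le\E_G|\psi(t)|^2\le\exp(-\Omega(n^\gamma))+2^{-\delta n+o(n)},
\]
and it remains to take square roots and integrate over~$t$.
\end{proof}

\subsection{Small frequencies}

For fixed~$S$, the right side of~\eqref{eq:X} is a sum of independent terms. The mean of $L_z$ can therefore be found
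by the calculation used for the classical central limit theorem.

\begin{lemma}\label{lem:mean}
 Uniformly in $z$, we have $\E_G\,L_z=\varphi(z)+O(n^{-2+4\gamma})$.
\end{lemma}
\begin{proof}
Fix $S$ and let $|t|\le\tau$. By Taylor's theorem,
\[
 \E_G\exp\big(ita_\alpha(\one_{\alpha\in E(G)}-p)\big)=\exp\big(-p(1-p)a_\alpha^2t^2/2\big)+O(\tau^3).
\]
Multiply over~$\alpha$, recalling that $|\prod_j u_j-\prod_j v_j|\le\sum_j|u_j-v_j|$ when all $|u_j|,|v_j|\le1$.
By~\eqref{eq:a}, this gives $\E_G\,e^{itX}=e^{-\sigma^2t^2/2}+O(n^2\tau^3)$, where
\[
 \sigma^2:=p(1-p)q(1-q)N=\lambda n^2+O(n)
\]
because $q=k^2/n^2+O(1/n)$. Replacing $\sigma^2$ by $\lambda n^2$ costs $O(n\tau^2)=O(n^2\tau^3)$.
Averaging over $S$ and integrating over~$t$, we obtain
\[
 \E_G\,L_z=\frac1{2\pi}\int_{-\tau}^{\tau}e^{-it(z-qM)}e^{-\lambda n^2t^2/2}\,dt+O(n^2\tau^4).
\]
Since $qM=KM/N$, the first term becomes $\varphi(z)$ when the integral is extended to~$\R$.
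The extension changes it by at most $\exp(-\Omega(n^{2\gamma}))$.
\end{proof}

For concentration, we need to know that a bounded function of $S$ cannot correlate well with many of the~$a_\alpha$.

\begin{lemma}\label{lem:bessel}
 If $F$ is a function of $S$ with values in $[-1,1]$, then $\sum_\alpha\big(\E_S[a_\alpha F]\big)^2\le n$.
\end{lemma}
\begin{proof}
Let $C$ be the matrix with entries $C_{\alpha\beta}:=\E_S[a_\alpha a_\beta]$. Each entry is a covariance of two indicators,
so has absolute value at most~$\frac14$. For fixed~$\alpha$, the $2n-3$ pairs $\beta$ that meet $\alpha$ thus contribute
at most $n/2$ to $\sum_\beta|C_{\alpha\beta}|$. The remaining entries of the row are equal to one another by symmetry,
and the row sums to zero by~\eqref{eq:a}, so they also contribute at most~$n/2$. Hence all eigenvalues of $C$ are at most~$n$.

Now let $y$ be the vector with entries $y_\alpha:=\E_S[a_\alpha F]$. By the Cauchy--Schwarz inequality,
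\[
 \|y\|_2^2=\E_S\Big[F\sum_\alpha y_\alpha a_\alpha\Big]\le(y^TCy)^{1/2}\le\sqrt n\,\|y\|_2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:conc}
 For each $z$, we have $\Prb_G\big(|L_z-\E_G\,L_z|\ge2n^{-3/2+3\gamma}\big)\le4\exp(-n^\gamma)$.
\end{lemma}
\begin{proof}
We can write $L_z=\E_S\,h(X)$, where
\[
 h(x):=\frac1{2\pi}\int_{-\tau}^{\tau}\cos\big(t(x-z+qM)\big)\,dt.
\]
In particular $L_z$ is real. Differentiating under the integral shows that $|h'|\le\tau^2$ and $|h''|\le\tau^3$.

Let $G$ be any graph on~$[n]$. Passing from $G$ to $G\triangle\alpha$ changes $X$ by $\pm a_\alpha$, with a sign that does
not depend on~$S$. So by Taylor's theorem,
\[
 |L_z(G\triangle\alpha)-L_z(G)|\le\big|\E_S[a_\alpha h'(X)]\big|+\tau^3,
\]
where $X$ is evaluated at~$G$. Applying Lemma~\ref{lem:bessel} to $F=h'(X)/\tau^2$ and using $n\tau^2\le1$, we get
\[
 \sum_\alpha\big(L_z(G\triangle\alpha)-L_z(G)\big)^2\le2n\tau^4+2N\tau^6\le3n\tau^4.
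\]
The claim now follows from the concentration inequality in Lemma~\ref{lem:tail}, with
$b=2\sqrt n\,\tau^2=2n^{-3/2+2\gamma}$ and $u=n^\gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:llt}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:llt}]
We may assume that $\eps<1$, and we take $\gamma=\eps/4$. Apply Markov's inequality to~$R$ using Lemma~\ref{lem:large},
and combine Lemmas~\ref{lem:mean} and~\ref{lem:conc} with a union bound over~$z$. This shows that, with failure
probability at most $\exp(-\Omega(n^\gamma))$, the graph $G_{n,p}$ satisfies
\begin{equation}\label{eq:good}
 R\le n^{-2}\qquad\text{and}\qquad\max_{0\le z\le K}|L_z-\varphi(z)|=O(n^{-3/2+3\gamma}).
\end{equation}
The most likely value of $e(G_{n,p})$ is $pN=M$, so this value has probability at least $1/(N+1)$.
Conditioning on it produces $G_{n,M}$ and multiplies the failure probability by at most $N+1$.
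Thus \eqref{eq:good} holds w.v.h.p.\ in $G_{n,M}$. In that case \eqref{eq:inversion} gives, for $0\le z\le K$,
\[
 n\big|\Prb_S(e(S)=z)-\varphi(z)\big|=O(n^{-1/2+3\gamma})\le n^{-1/2+\eps}.
\]
For any other integer $z$ we have $\Prb_S(e(S)=z)=0$, while $\varphi(z)\le\exp(-\Omega(n^2))$ because $z$ is at distance
at least $\delta K$ from $KM/N$.
\end{proof}

\section{The central limit theorem}\label{sec:clt}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
Suppose that $G$ satisfies the conclusion of Theorem~\ref{thm:llt} with $\eps/3$ in place of~$\eps$, and let $I$ be the
interval with centre $KM/N$ and radius $n^{1+\eps/3}$. As $\varphi$ is unimodal with maximum $O(1/n)$, its integral over any
interval is within $O(1/n)$ of its sum over the integers in that interval. Hence every interval $J\subseteq I$ satisfies
\begin{equation}\label{eq:J}
 \big|\Prb_S(e(S)\in J)-\Prb(Z\in J)\big|=O(n^{-1/2+2\eps/3}).
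\end{equation}
Since $\Prb(Z\notin I)=O(1/n)$, the case $J=I$ shows that $\Prb_S(e(S)\notin I)=O(n^{-1/2+2\eps/3})$.
We conclude by taking $J=I\cap(-\infty,z]$ in~\eqref{eq:J}.
\end{proof}

\appendix

\section{Technical tools}\label{sec:technical}

The Efron--Stein inequality (\cite{ES}; see \cite[Theorem~3.1]{BLM}) states that a square-integrable function $g$ of finitely many
independent random variables satisfies $\Var g\le\sum_j\E\Var_j g$, where $\Var_j$ is the variance with respect to the
$j$th variable with the others held fixed. The following consequence is well known. We include the short proof, which
is the iteration of Aida and Stroock~\cite{AS} as presented in \cite[Section~3.6]{BLM}.

\begin{lemma}\label{lem:tail}
 Let $b>0$, and let $f$ be a real function of graphs on $[n]$ such that
 $\sum_\alpha(f(G\triangle\alpha)-f(G))^2\le b^2$ for every~$G$. Then for $G=G_{n,p}$ and $u\ge0$,
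 \[
  \Prb\big(|f-\E f|\ge ub\big)\le4e^{-u}.
 \]
\end{lemma}
\begin{proof}
We may assume that $b=1$ and $\E f=0$. Once all pairs other than $\alpha$ are revealed, a real function $g$ of $G$ takes two
values $g_1\ge g_0$. Its conditional variance is $p(1-p)(g_1-g_0)^2$, and it equals $g_1$ with probability at least $p(1-p)$.
Writing $x_+:=\max\{x,0\}$, the Efron--Stein inequality therefore gives
\[
 \Var g\le\E\sum_\alpha\big(g(G)-g(G\triangle\alpha)\big)_+^2.
\]
Take $g=e^{sf/2}$ with $0<s\le1$, and put $m(s):=\E\,e^{sf}$. Since $1-e^{-x}\le x$, we have
$(g(G)-g(G\triangle\alpha))_+\le\frac s2\,g(G)\,|f(G)-f(G\triangle\alpha)|$, and so
\[
 m(s)-m(s/2)^2=\Var g\le\tfrac14s^2m(s).
\]
As $(1-s^2/4)^{-1}\le e^{s^2/3}$, the function $\ell(s):=s^{-1}\log m(s)$ satisfies $\ell(s)\le\ell(s/2)+s/3$.
Also $\ell(s)\to\E f=0$ as $s\to0$, so iterating gives $\ell(1)\le2/3$. Thus $\E\,e^{f}\le e^{2/3}<2$.
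The same holds for~$-f$, and Markov's inequality completes the proof.
\end{proof}

\end{document}
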